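\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the constant in a combinatorial central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the sum $W$ of the entries on a uniformly random generalized diagonal of an $n\times n$ array $\{X_{ij}\}$ of independent random variables. Suppose that the means sum to zero in each row and column and that $\Var(W)=1$, and put $\gamma=\sum_{i,j}\E|X_{ij}|^3/n$. We show that $W$ is within Kolmogorov distance $2\gamma$ of the standard normal law. The previous constants were $451$, due to Chen and Fang, and $90$, due to Th\`anh, and no constant below $1.365$ is possible. We also prove the bound $\sqrt{2/\pi}\,\gamma+O(\gamma^{4/3})$, in which $\sqrt{2/\pi}$ is best possible. The proofs combine exchangeable pairs with characteristic functions.
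\end{abstract}

\section{Introduction and statement of the main results}

The asymptotic normality of $\sum_i c_{i\tau(i)}$, where $\tau$ is a uniform random permutation of $[n]=\{1,\dots,n\}$, goes back to Wald and Wolfowitz \cite{WW} and Hoeffding \cite{Ho}. Ho and Chen \cite{HC} gave error bounds for arrays with independent random entries. For real arrays, Bolthausen \cite{Bo} found a third-moment bound with an unspecified constant. Chen and Fang \cite{CF} proved such a bound for random arrays with the constant $451$. The smallest constant known to us, even for real arrays, is the value $90$ of Th\`anh \cite{Th}; see the account in Roos \cite{Ro22}. These bounds all come from Stein's method. Roos \cite{Ro22} showed that characteristic functions also give the correct order for real arrays. His bound, like that of Frolov \cite{Fr}, involves truncated moments, and it yields the third-moment constant $164.6\,n/(n-1)$.

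Here we lower the constant to $2$ and determine its asymptotically best value. For sums of independent variables, the asymptotically best constant is $(\sqrt{10}+3)/(6\sqrt{2\pi})=0.4097\ldots$, by the work of Esseen \cite{Es} and Chistyakov \cite{Ch}. The combinatorial constant turns out to be almost twice as large.

As in Tikhomirov \cite{Ti} and Roos \cite{Ro22}, we work with a differential equation for the characteristic function. We derive it from exchangeable pairs (Stein \cite{St}), adding a resampling step to the random transposition used in \cite{CF} so that the linearity condition becomes exact. We then apply the smoothing inequality of Prawitz \cite{Pr72}. Roos had suggested that a sharper smoothing inequality should improve his constants.

Throughout, $n\ge2$ and $\{X_{ij}:i,j\in[n]\}$ are independent random variables, independent of $\tau$, with means $c_{ij}$, variances $\sigma_{ij}^2\ge0$ and finite third moments. We put $W=\sum_iX_{i\tau(i)}$ and assume that
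\begin{equation}\label{center}
\sum_{j}c_{ij}=\sum_{j}c_{ji}=0\qquad\text{for all } i\in[n],
\end{equation}
and that
\begin{equation}\label{var}
\Var(W)=\frac1n\sum_{i,j}\sigma_{ij}^2+\frac1{n-1}\sum_{i,j}c_{ij}^2=1.
\end{equation}
The first equality in \eqref{var} holds whenever \eqref{center} does \cite[Theorem 1.1]{CF}. Any array with $\Var(W)>0$ is brought to this form by subtracting row and column constants and rescaling. With $\Phi$ the standard normal distribution function, write
\[
\rho=\sup_{z\in\mathbb R}|\P(W\le z)-\Phi(z)|,\qquad
\gamma=\frac1n\sum_{i,j}\E|X_{ij}|^3 .
\]

\begin{theorem}\label{t1}
Under \eqref{center} and \eqref{var}, we have $\rho\le2\gamma$.
\end{theorem}

\begin{theorem}\label{t2}
There is an absolute constant $C$ such that, under \eqref{center} and \eqref{var},
\begin{equation}\label{asym}
\rho\le\sqrt{2/\pi}\,\gamma+C\gamma^{4/3}.
\end{equation}
The coefficient $\sqrt{2/\pi}=0.7978\ldots$ is best possible, even for real arrays. Thus $\sup\{\rho/\gamma:\gamma\le\varepsilon\}\to\sqrt{2/\pi}$ as $\varepsilon\downarrow0$, the supremum being over all $n$ and all arrays.
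\end{theorem}

For real arrays, Theorem \ref{t1} gives $\rho\le2\max_{i,j}|c_{ij}|$. This improves the constant $16.3$ in Theorem 6.1 of Chen, Goldstein and Shao \cite{CGS}.

\begin{rem}\label{lower}
Let $n$ be even, let $a_1,\dots,a_n\in\{-1,1\}$ have sum zero, and take $X_{ij}=a_ia_j\sqrt{n-1}/n$. Then $\gamma=(n-1)^{3/2}/n^2$. If $4$ divides $n$, the values of $W$ are multiples of $\ell=4\sqrt{n-1}/n$. The distribution function of $W$ is then constant on $[0,\ell)$, so
\[
\rho\ge\tfrac12\{\Phi(\ell)-\Phi(0)\}=\bigl(\sqrt{2/\pi}+o(1)\bigr)\gamma\qquad(n\to\infty).
\]
This proves the optimality assertion in Theorem \ref{t2}. Here $W$ has a standardized symmetric hypergeometric law. Optimal error bounds for these particular laws are due to Mattner and Schulz \cite{MS}.
\end{rem}

\begin{rem}
For $n=2$ the same array gives $W=\pm1$ and $\rho/\gamma=4\Phi(1)-2=1.365\ldots$. The best constant in Theorem \ref{t1} therefore lies between $4\Phi(1)-2$ and $2$. We have not determined it, and we conjecture that it is the lower value. By Theorem \ref{t2}, the conjectured inequality holds whenever $\gamma$ is below an absolute positive constant.
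\end{rem}

The sampling corollary of \cite{CF} improves accordingly.

\begin{cor}
Let $Y_1,\dots,Y_n$ be independent with means $\mu_j$ and finite third moments. Let $U$ be the sum of $k$ of them, drawn uniformly without replacement. Put $p=k/n$ and $\bar\mu=\sum_j\mu_j/n$, and suppose that $\sigma^2=\Var(U)>0$. Then the bounds of both theorems hold for $W=(U-k\bar\mu)/\sigma$ with
\[
\gamma=\frac1{\sigma^3}\sum_{j=1}^n\Bigl\{p\,\E|Y_j-\bar\mu-p(\mu_j-\bar\mu)|^3+(1-p)p^3|\mu_j-\bar\mu|^3\Bigr\}.
\]
\end{cor}

\begin{proof}
As in \cite{CF}, center and rescale the array made of $k$ independent copies of the row $(Y_1,\dots,Y_n)$ and $n-k$ rows of zeros.
\end{proof}

Section \ref{s2} contains the estimates for the characteristic function of $W$. In Section \ref{s3} we deduce Theorem \ref{t1} and then, with the help of a moment inequality for $2\times2$ subarrays, Theorem \ref{t2}.

\section{Characteristic function inequalities from exchangeable pairs}\label{s2}

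Put $\nu=n/(n-1)$. By \eqref{var} and H\"older's inequality, $n-1\le\sum_{i,j}\E X_{ij}^2\le n^{4/3}\gamma^{2/3}$, so that
\begin{equation}\label{gmin}
\gamma\ge(n-1)^{3/2}/n^2 .
\end{equation}
For the rest of this section we assume that $n\ge5$.

Write $X_i=X_{i\tau(i)}$, $c_i=c_{i\tau(i)}$ and $\omega=(\tau,X_1,\dots,X_n)$. We use two kinds of moves from $\omega$ to a new state $\omega'$.
\begin{enumerate}
\item For each ordered pair $i\ne j$, a \emph{swap} of weight $1$ interchanges $\tau(i)$ and $\tau(j)$, and replaces $X_i,X_j$ by $X_{i\tau(j)},X_{j\tau(i)}$.
\item For each $i$, a \emph{resampling} of weight $2$ keeps $\tau$ and replaces $X_i$ by the corresponding entry of an independent copy of the array.
\end{enumerate}
For each move the pair $(\omega,\omega')$ is exchangeable. Let $\nabla f=f(\omega')-f(\omega)$ and $D=\nabla W$, and define the finite measure
\[
\av{G}=\frac1{4n}\sum_{\text{moves}}(\text{weight})\,\E G(\omega,\omega').
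\]

\begin{lem}\label{lin}
Let $Y_{ik}$ be an integrable function of $X_{ik}$ for each $i,k$. Put $L=\sum_iY_{i\tau(i)}$ and $\|Y\|_p^p=n^{-1}\sum_{i,k}\E|Y_{ik}|^p$. If $f=f(\omega)$ is bounded, or if $L$ and $f$ are square integrable, then
\begin{equation}\label{cov}
\E(L-\E L)f=\av{\nabla L\,\nabla f}.
\end{equation}
Moreover,
\begin{equation}\label{RT}
\av{|\nabla L|^3}\le4\nu\|Y\|_3^3,\qquad
\av{|\nabla L|^{3/2}}\le\sqrt\nu\,\|Y\|_{3/2}^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $y_{ik}=\E Y_{ik}$. The weighted sum of $\E(\nabla L\mid\omega)$ over the swaps is
\[
2\sum_{i,k}y_{ik}-2\sum_iy_{i\tau(i)}-2(n-1)L,
\]
and over the resamplings it is $2\sum_iy_{i\tau(i)}-2L$. The total is $-2n(L-\E L)$. Exchangeability gives $\av{\nabla L\,\nabla f}=-2\av{f(\omega)\nabla L}$, and \eqref{cov} follows.

Now consider the linear map $Y\mapsto\nabla L$ on complex-valued arrays. It has norm at most $4$ on $L^\infty$. By the triangle inequality, its norm on $L^1$ is at most $\{4n(n-1)+4n\}/(4n^2)=1$. Centering the rows and columns of $(y_{ik})$ is an orthogonal projection, so \eqref{cov} and the variance formula give
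\[
\av{|\nabla L|^2}=\E|L-\E L|^2\le\nu\|Y\|_2^2.
\]
The Riesz--Thorin theorem yields \eqref{RT}.
\end{proof}

In particular,
\begin{equation}\label{h}
\av{D^2}=1,\qquad h:=\av{|D|^3}\le4\nu\gamma .
\end{equation}
Define $\Gamma=\Gamma(\omega)$ by requiring that $\av{D^2f(\omega)}=\E\Gamma f$ for bounded $f$. Then $\E\Gamma=1$. The next lemma shows that, up to a term of order $1/n$, $\Gamma$ is again a statistic to which Lemma \ref{lin} applies.

\begin{lem}\label{gam}
We have $\Gamma-1=\frac12(Q-\E Q)+\frac1{2n}(V-\E V)$, where
\[
Q=\sum_i\Bigl(X_i^2+\frac2nc_iX_i\Bigr),\qquad
V=\sum_{i\ne j}\bigl(X_iX_j+c_{i\tau(j)}c_{j\tau(i)}\bigr).
\]
Moreover,
\begin{equation}\label{varV}
\Var(V)\le\frac{8(n-1)^2}{n(n-3)} .
\end{equation}
\end{lem}

\begin{proof}
Expanding the squares and using $\sum_{j\ne i}c_{i\tau(j)}=\sum_{j\ne i}c_{j\tau(i)}=-c_i$, we find
\begin{align*}
4n\Gamma&=\sum_{i\ne j}\bigl\{(X_i+X_j-c_{i\tau(j)}-c_{j\tau(i)})^2+\sigma_{i\tau(j)}^2+\sigma_{j\tau(i)}^2\bigr\}
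+2\sum_i\bigl\{(X_i-c_i)^2+\sigma_{i\tau(i)}^2\bigr\}\\
&=2nQ+2V+2\sum_{i,k}\E X_{ik}^2 .
\end{align*}
This proves the first assertion.

Let $\|\cdot\|$ be the Hilbert--Schmidt norm and let $v=\sum_{i,k}\sigma_{ik}^2/n$, so that $\|c\|^2=(n-1)(1-v)$. With $\xi_i=X_i-c_i$, we have $V=V_0+V_1+V_2$, where
\[
V_0=\sum_{i\ne j}(c_ic_j+c_{i\tau(j)}c_{j\tau(i)}),\qquad
V_1=2\sum_{i\ne j}\xi_ic_j,\qquad V_2=\sum_{i\ne j}\xi_i\xi_j .
\]
Given $\tau$, the $\xi_i$ are independent and centered. Hence the three terms are uncorrelated, and
\[
\E V_2^2=2\sum_{i\ne j}\E\sigma_{i\tau(i)}^2\sigma_{j\tau(j)}^2\le2\nu v^2 .
\]
Given $\tau(i)=k$, the sum $\sum_{j\ne i}c_j$ has mean $c_{ik}/(n-1)$ and variance at most $(\|c\|^2-c_{ik}^2)/(n-2)$. Its second moment is therefore at most $\|c\|^2/(n-2)$, which gives
\[
\E V_1^2\le4\,\frac{n-1}{n-2}\,v(1-v).
\]

Next, $V_0=2\sum_Sg(S,\tau(S))$, where $S$ runs over the two-element subsets of $[n]$ and
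\[
g(\{i,j\},\{k,l\})=c_{ik}c_{jl}+c_{il}c_{jk}.
\]
The permutation representation on these subsets is the sum of three inequivalent irreducible representations, of dimensions $1$, $n-1$ and $n(n-3)/2$. Let $P_0,P_1,P_2$ be the corresponding projections. Schur orthogonality gives
\[
\frac14\Var(V_0)=\frac{\|P_1gP_1\|^2}{n-1}+\frac{2\|P_2gP_2\|^2}{n(n-3)} .
\]
The map $x\mapsto((x_i+x_j)/\sqrt{n-2})_{\{i,j\}}$ is an isometry from the vectors of sum zero onto the range of $P_1$. Also $\sum_{j\ne i,\,l\ne k}g(\{i,j\},\{k,l\})=2c_{ik}^2$ by \eqref{center}. Thus
\[
\|P_1gP_1\|^2\le\frac4{(n-2)^2}\sum_{i,k}c_{ik}^4,\qquad
\|P_2gP_2\|^2\le\|g\|^2\le\sum_{i\ne j,\,k\ne l}c_{ik}^2c_{jl}^2\le\|c\|^4-\sum_{i,k}c_{ik}^4 .
\]
Since $2n(n-3)\le(n-1)(n-2)^2$, the total coefficient of $\sum c_{ik}^4$ is nonpositive, and
\[
\Var(V_0)\le\frac{8(n-1)^2}{n(n-3)}(1-v)^2 .
\]
Finally $\nu\le\frac{n-1}{n-2}\le\frac{(n-1)^2}{n(n-3)}$, so adding the three bounds gives \eqref{varV}.
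\end{proof}

Let $\varphi(t)=\E e^{\ii tW}$. By a \emph{minor} we mean an array obtained by deleting one row and one column, or two rows and two columns. For a minor $B$, let $\varphi_B$ be the characteristic function of its own permutation sum, and let $\psi(t)=\max_B|\varphi_B(t)|$. We need the spherical Bessel functions
\[
j_0(x)=\frac{\sin x}x,\qquad j_1(x)=\frac{\sin x-x\cos x}{x^2},
\]
for which $\max|j_0|=1$ and $\kappa:=\max|j_1|=0.43618\ldots$. Note that $4\kappa^{3/2}<1.153$.

\begin{prop}\label{ode}
Put $M=W+D/2$ and
\[
A_n=\frac12(4\nu)^{1/3}\Bigl\{1.153\,\nu+\sqrt\nu\Bigl(1+\frac2n\Bigr)^{3/2}\Bigr\}^{2/3},\qquad
e_n=\sqrt{\frac{2n}{(n-1)(n-3)}} .
\]
For $t\ge0$,
\begin{equation}\label{ident}
\varphi'(t)+t\varphi(t)=-\frac{t^2}2\Bigl\langle e^{\ii tM}D\bigl\{D^2j_1(tD/2)+\ii\,\nabla Q\,j_0(tD/2)\bigr\}\Bigr\rangle+R(t),
\end{equation}
where $|R(t)|\le e_n\gamma t$. Consequently,
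\begin{equation}\label{odeb}
|\varphi'(t)+t\varphi(t)|\le\gamma\{A_nt^2\psi(t)+e_nt\}.
\end{equation}
\end{prop}

\begin{proof}
Let $f=e^{\ii tW}$ and $x=tD/2$, so that $\nabla f=2\ii e^{\ii tM}\sin x$. By \eqref{cov} and exchangeability,
\[
\varphi'(t)=-2\av{e^{\ii tM}D\sin x},\qquad
t\,\E\Gamma f=2\av{e^{\ii tM}Dx\cos x}.
\]
Their sum is $-\frac12t^2\av{e^{\ii tM}D^3j_1(x)}$. On the other hand, Lemma \ref{gam} and \eqref{cov} give
\[
t\,\E\Gamma f=t\varphi(t)+\frac{\ii t^2}2\av{e^{\ii tM}D\,\nabla Q\,j_0(x)}+\frac t{2n}\E(V-\E V)f .
\]
This proves \eqref{ident} with $|R(t)|\le t\sqrt{\Var(V)}/(2n)$, which is at most $e_n\gamma t$ by \eqref{varV} and \eqref{gmin}.

For a given move, condition on the columns and the entries involved in it. This fixes $D$ and $\nabla Q$, while $M$ becomes a constant plus the permutation sum of a minor. By H\"older's inequality, the bracket in \eqref{ident} therefore has modulus at most
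\[
\psi(t)\Bigl\langle|D|\sqrt{\kappa^2D^4+(\nabla Q)^2}\Bigr\rangle
\le\psi(t)\,h^{1/3}\bigl\{\kappa^{3/2}h+\av{|\nabla Q|^{3/2}}\bigr\}^{2/3}.
\]
The array $Y_{ik}=X_{ik}^2+2c_{ik}X_{ik}/n$ has $\|Y\|_{3/2}\le(1+2/n)\gamma^{2/3}$. Now \eqref{odeb} follows from \eqref{RT} and \eqref{h}.
\end{proof}

To bound $|\varphi|$ and $\psi$ we pair off the rows, following Roos \cite{Ro19,Ro22}. The argument rests on a known block version of the permanent inequality of Carlen, Lieb and Loss \cite{CLL}. For completeness we include the semigroup proof, which follows \cite{CLL} and Barthe et al.\ \cite{BCLM}.

\begin{lem}\label{BL}
If $S_1,\dots,S_r$ are disjoint sets of rows and $g_1,\dots,g_r$ are nonnegative functions, then
\[
\E\prod_ag_a(\tau(S_a))\le\prod_a\{\E g_a(\tau(S_a))^2\}^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $g_a>0$. Let $\mathcal LF(\tau)=\sum_\theta\{F(\tau\theta)-F(\tau)\}$, where $\theta$ runs over the transpositions. Let $u_a=e^{s\mathcal L}g_a^2$ and $U=\prod_au_a^{1/2}$. Replacing $\tau\theta$ by $\theta\tau$ does not change $\mathcal L$, so $u_a$ depends only on $\tau(S_a)$. Hence, for each $\theta$, at most two of the ratios $u_a(\tau\theta)/u_a(\tau)$ differ from $1$. The inequality of arithmetic and geometric means gives
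\[
\partial_sU=U\sum_\theta\sum_a\frac12\Bigl(\frac{u_a(\tau\theta)}{u_a(\tau)}-1\Bigr)\ge\mathcal LU .
\]
Thus $\E U$ is nondecreasing in $s$. Compare $s=0$ with $s\to\infty$.
\end{proof}

\begin{prop}\label{mod}
Let $\Lambda(t)=\av{\sin^2(tD/2)}$. For $t\ge0$,
\begin{equation}\label{modb}
|\varphi(t)|\le e^{-\Lambda(t)},\qquad
\psi(t)\le e^{1+1/(2n)-\Lambda(t)},\qquad
\Lambda(t)\ge\frac{t^2}4(1-0.8\,\nu\gamma t).
\end{equation}
\end{prop}

\begin{proof}
Consider any $m\times m$ array of independent variables with $m\ge3$, not necessarily centered. Let $z_{ik}=\E e^{\ii tX_{ik}}$. Let $\alpha$ be the average of $1-\re(z_{ik}z_{jl}\bar z_{il}\bar z_{jk})$ over $i\ne j$, $k\ne l$, and let $\beta$ be the average of $1-|z_{ik}|^2$. For this array,
\begin{equation}\label{Lam}
\Lambda=\frac{m-1}8\alpha+\frac14\beta
=\frac{\sum_{i\ne j,\,k\ne l}\{1-\re(z_{ik}z_{jl}\bar z_{il}\bar z_{jk})\}}{8m^2(m-1)}
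+\frac{\sum_{i,k}(1-|z_{ik}|^2)}{4m^2}.
\end{equation}
Put $g_{\{i,j\}}(\{k,l\})=\frac12|z_{ik}z_{jl}+z_{il}z_{jk}|$. Expanding the square shows that the average of $1-g^2$ is at least $(\alpha+\beta)/2$. By averaging, there are $r=\lfloor m/2\rfloor$ disjoint pairs of rows $S_a$ with
\[
\sum_a\{1-\E g_{S_a}(\tau(S_a))^2\}\ge r(\alpha+\beta)/2\ge2\Lambda.
\]
Given the sets $\tau(S_a)$, the contributions of the pairs to the permutation sum are independent. By Lemma \ref{BL}, its characteristic function has modulus at most $\E\prod_ag_{S_a}(\tau(S_a))\le e^{-\Lambda}$. Taking $m=n$ proves the first bound.

For fixed $i\ne j$ and $a_k=z_{ik}\bar z_{jk}$, we have
\[
\sum_{k\ne l}(1-\re a_k\bar a_l)=n(n-1)-\Bigl|\sum_ka_k\Bigr|^2+\sum_k|a_k|^2\le n^2 ,
\]
and likewise for a fixed pair of columns. Passing to a minor removes at most $4n-6$ ordered pairs of rows, at most $4n-6$ ordered pairs of columns, and at most $4n$ entries. It also decreases the denominators in \eqref{Lam}. So $\Lambda$ drops by at most
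\[
\frac{4n-6}{4(n-1)}+\frac1n\le1+\frac1{2n},
\]
which proves the second bound. The third follows from \eqref{h} and $\sin^2x\ge x^2-0.4|x|^3$. This is a form of the inequality $\cos y\le1-y^2/2+0.1|y|^3$; see \cite[Lemma 2.1]{Ro22}.
\end{proof}

\section{Proof of the main results}\label{s3}

We use two results that hold for every $W$ with mean $0$ and variance $1$; see Korolev and Shevtsova \cite[Lemmas 1 and 5]{KS}. The first is the bound $\rho\le0.541$. The second is the inequality of Prawitz \cite{Pr72}. Let
\[
K(u)=\frac{1-u}2+\frac\ii2\Bigl\{(1-u)\cot\pi u+\frac1\pi\Bigr\},\qquad0<u<1,
\]
and $r(t)=|\varphi(t)-e^{-t^2/2}|$. For $T>0$, $0<u_0\le1$ and $t_0=u_0T$, it states that
\begin{equation}\label{praw}
\rho\le I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=2\int_0^{u_0}|K(u)|\,r(Tu)\,du,\qquad
I_2=2\int_{u_0}^1|K(u)\varphi(Tu)|\,du+\frac1\pi\int_{u_0}^\infty e^{-T^2u^2/2}\frac{du}u,\\
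I_3=2\int_0^{u_0}\Bigl|K(u)-\frac\ii{2\pi u}\Bigr|e^{-T^2u^2/2}\,du .
\end{gather*}
The kernel satisfies the standard bound $2\pi u|K(u)|\le1.026$; the maximum is about $1.0253$, attained near $u=0.24$.

We always take $u_0\le1/2$. On $(0,1/2]$ the convex function $d(u)=1/(\pi u)-\cot\pi u$ lies between $0$ and $4u/\pi$, so
\begin{equation}\label{ker}
2\Bigl|K(u)-\frac\ii{2\pi u}\Bigr|=(1-u)\sqrt{1+d(u)^2}\le1-u+\frac{8u^2}{\pi^2}.
\end{equation}
The quadratic on the right is positive for all $u$. Integrating over $(0,\infty)$ gives
\begin{equation}\label{I3}
I_3\le\frac{\sqrt{\pi/2}}T-\frac1{T^2}+\frac{1.02}{T^3}.
\end{equation}
Differentiating $e^{t^2/2}\varphi(t)$ shows that
\begin{equation}\label{r}
r(t)\le\int_0^t|\varphi'(s)+s\varphi(s)|\,e^{(s^2-t^2)/2}\,ds .
\end{equation}
When this is integrated against $dt/t$, the following functions appear:
\begin{gather*}
F_1(y)=\int_0^y\!\int_0^ts^2e^{(s^2-t^2)/2}\,ds\,\frac{dt}t=\sum_{k\ge1}\frac{(-1)^{k-1}y^{2k+1}}{(2k+1)\,(2k+1)!!},\\
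F_2(y)=\int_0^y(1-e^{-t^2/2})\frac{dt}t,\qquad
w(s)=s^2e^{s^2/2}\int_s^\infty e^{-t^2/2}\frac{dt}t\le1 .
\end{gather*}

\subsection{Proof of Theorem \ref{t1}}

Since $\rho\le0.541$, we may assume that $\gamma<0.2705$. By \eqref{gmin}, either $n=2$ or $n\ge10$.

Suppose that $n=2$, and let $v=\frac12\sum_{i,j}\sigma_{ij}^2$. H\"older's inequality gives $\gamma\ge\frac14(1+v)^{3/2}$, so $v<0.055$. Now $W$ is the sum of a symmetric variable $\pm\sqrt{1-v}$ and a variable with second moment $v$. Hence $\P(W\le0)\le\frac12+v/(1-v)<0.56$. This gives $\P(W\le z)-\Phi(z)\le\frac12$ for $-1<z<0$. The same inequality holds trivially for $z\ge0$, and by Cantelli's inequality for $z\le-1$. Applying the argument to $-W$ as well, we get $\rho\le\frac12\le2\gamma$.

Now let $n\ge10$, and take $T=1/(0.8\,\nu\gamma)$ in \eqref{praw}. By \eqref{gmin},
\begin{equation}\label{Trange}
4.15<T\le1.25\,n/\sqrt{n-1}.
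\end{equation}
We cover this range by the eight intervals $[T_1,T_2]$ of Table \ref{tab}, each with its own $u_0$. On each interval, \eqref{Trange} forces $n\ge n_0$, with $n_0$ as in the table. Put $\nu_0=n_0/(n_0-1)$, and note that $\nu$, $A_n$ and $e_n$ decrease with $n$. We bound each $I_a/\gamma$ by a number $R_a$ that is valid on the whole interval.

If $T_2<\infty$, then \eqref{r} and \eqref{odeb} with $\psi\le1$ give
\[
\frac{I_1}\gamma\le R_1:=\frac{1.026}\pi\bigl\{A_{n_0}F_1(u_0T_2)+e_{n_0}F_2(u_0T_2)\bigr\}.
\]

Next, $|\varphi(Tu)|\le\exp\{-T^2u^2(1-u)/4\}$ by \eqref{modb}. Let
\[
\chi(x)=\sup_{y\ge1}ye^{-xy^2}=
\begin{cases}e^{-x},&x\ge1/2,\\(2ex)^{-1/2},&0<x<1/2.\end{cases}
\]
Then $Te^{-xT^2}\le T_1\chi(xT_1^2)$ for $T\ge T_1$. Since $1/\gamma=0.8\,\nu T$, and $u_0T_1\ge1$ in every row of the table,
\[
\frac{I_2}\gamma\le R_2:=\frac{0.8\,\nu_0T_1}\pi H,
\]
where
\[
H=\int_{u_0}^12\pi|K(u)|\,\chi\Bigl(\frac{T_1^2u^2(1-u)}4\Bigr)du+\int_{u_0T_1}^\infty e^{-t^2/2}\frac{dt}t .
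\]

The function $-1/T+1.02/T^2$ increases for $T\ge4$. So \eqref{I3} gives
\[
\frac{I_3}\gamma\le R_3:=0.8\,\nu_0\Bigl(\sqrt{\frac\pi2}-\frac1{T_2}+\frac{1.02}{T_2^2}\Bigr).
\]

It remains to bound $I_1$ on the last interval, where $T\ge12.5$, $n\ge99$ and $u_0=0.35$. For $0\le s\le t_0$, \eqref{modb} gives
\[
\psi(s)\le\psi_*(s):=\min\Bigl\{1,\ \exp\Bigl(1.01-\frac{s^2}4\max\{1-0.08s,\,0.65\}\Bigr)\Bigr\},
\]
and quadrature gives $\int_0^\infty w(s)\psi_*(s)\,ds<1.86$. From \eqref{Trange} and $n\ge99$ we get $e_n\le1.82/T$. The ratio $F_2(y)/y$ decreases once $F_2(y)\ge1$, so $F_2(0.35T)/T\le F_2(4.375)/12.5<0.114$. By \eqref{r}, \eqref{odeb} and Fubini's theorem,
\[
\frac{I_1}\gamma\le R_1:=\frac{1.026}\pi\,(1.86\,A_{99}+1.82\cdot0.114).
\]

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{cccc|ccccc|cccc}
$T_1$&$T_2$&$n_0$&$u_0$&$A_{n_0}$&$e_{n_0}$&$F_1$&$F_2$&$H$&$R_1$&$R_2$&$R_3$&sum\\\hline
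4.15&5&10&0.45&1.582&0.564&0.770&0.766&0.342&0.55&0.41&0.98&1.94\\
5&6&15&0.40&1.491&0.423&0.885&0.826&0.324&0.55&0.45&0.96&1.96\\
6&7&22&0.35&1.436&0.333&0.924&0.846&0.294&0.53&0.48&0.95&1.96\\
7&8&31&0.30&1.403&0.272&0.885&0.826&0.276&0.49&0.51&0.95&1.95\\
8&9&40&0.30&1.385&0.236&1.127&0.939&0.186&0.59&0.39&0.95&1.93\\
9&10.5&51&0.25&1.372&0.207&1.065&0.912&0.194&0.55&0.46&0.96&1.97\\
10.5&12.5&70&0.25&1.359&0.175&1.492&1.083&0.108&0.73&0.30&0.96&1.99\\
12.5&$\infty$&99&0.35&1.349&--&--&--&0.014&0.89&0.05&1.02&1.96
\end{tabular}
\caption{All entries after the fourth column are upper bounds. The functions $F_1$ and $F_2$ are evaluated at $u_0T_2$. The one-dimensional integrals $H$ were evaluated by quadrature and rounded up by more than $0.001$.}\label{tab}
\end{table}

Table \ref{tab} shows that $R_1+R_2+R_3<2$ on every interval. By \eqref{praw}, $\rho\le2\gamma$.\qed

\subsection{Proof of Theorem \ref{t2}}

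From now on, $c$, $C$ and the constants implied by $O(\cdot)$ are positive and absolute. To first order, the error has a lattice part, governed by $h$, and a skewness part. We first prove that the second must be small when $h$ is near its upper bound.

Choose $i,j,k,l\in[n]$ independently and uniformly. Given these indices, let $x_{11},x_{12},x_{21},x_{22}$ be independent, with the laws of $X_{ik},X_{il},X_{jk},X_{jl}$ respectively. Define $m,p,q,s$ by
\[
\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}
=\begin{pmatrix}m+p+q+s&m+p-q-s\\m-p+q-s&m-p-q+s\end{pmatrix},
\]
and put
\begin{gather*}
b=x_{11}-x_{12}-x_{21}+x_{22}=4s,\qquad
b_2=x_{11}^2-x_{12}^2-x_{21}^2+x_{22}^2=8(ms+pq),\\
G_t=e^{2\ii tm}\,b\,\{b^2j_1(tb/2)+\ii\,b_2\,j_0(tb/2)\}.
\end{gather*}

\begin{lem}\label{mom}
For $t\ge0$,
\[
\frac n4|\E G_t|+\frac{3n}4\E|b|^3\le12\gamma+Ct\gamma^{4/3}.
\]
\end{lem}

\begin{proof}
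Let $\mu(u,v)=|uv|\min\{|u|,|v|\}$, which is nondecreasing in $|u|$ and in $|v|$. For real $y,y'$,
\[
|y-y'|^3+(|y|-|y'|)^2(|y|+|y'|)\le2(y-y')(y|y|-y'|y'|).
\]
Indeed, there is equality if $yy'\le0$, and otherwise the inequality reduces to $|y-y'|\le|y|+|y'|$. If $y=u+v$ and $y'=u-v$ are independent, identically distributed and centered, it follows that
\[
2\E|v|^3+2\E\mu(u,v)\le\E|u+v|^3 .
\]
By \eqref{center}, this applies to $(x_{11},x_{12})$ given $i$, and to $(q+s,q-s)$ given $k,l$. Combining the two applications,
\[
16\E|x_{11}|^3\ge\E|b|^3+64\E\mu(q,s)+32\E\mu(m+p,q+s).
\]
Average this with the versions obtained by interchanging the two rows and by interchanging the roles of rows and columns. Since $\E|x_{11}|^3=\gamma/n$, we obtain
\begin{equation}\label{deficit}
\E|b|^3+\E\Theta\le16\gamma/n,
\end{equation}
where
\[
\Theta=32\{\mu(p,s)+\mu(q,s)\}+8\sum_{\epsilon=\pm1}\{\mu(m+\epsilon p,q+\epsilon s)+\mu(m+\epsilon q,p+\epsilon s)\}.
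\]

We claim that
\begin{equation}\label{pqs}
64|pqs|\le3\Theta .
\end{equation}
By symmetry, assume that $|p|\ge|q|$. If $|s|\ge\frac23|q|$, the term $32\mu(p,s)$ suffices. Otherwise $|p\pm s|\ge|p|/3$ and $|q\pm s|\ge|q|-|s|$ for both signs. Also, one of $|m\pm p|$ is at least $|p|$, and one of $|m\pm q|$ is at least $|q|$. Therefore
\[
\Theta\ge|p|\Bigl\{32s^2+8(|q|-|s|)^2+\frac89q^2\Bigr\}
\ge\Bigl(\frac{80\sqrt2}3-16\Bigr)|pqs|\ge\frac{64}3|pqs|,
\]
which proves \eqref{pqs}.

By \eqref{center}, every cubic monomial in the four entries has mean zero unless it is a pure cube. Hence $\E ms^2=\E pqs=\E x_{11}^3/16$, and $N=32s(ms-pq)$ has mean zero. Let $y_1\ge y_2$ be the two largest of the moduli of the four entries. We show that
\begin{equation}\label{point}
|G_t-\ii N|\le3\Theta+Ct\,y_1^3y_2 .
\end{equation}
The left side is at most $|b|^3+|bb_2|+|N|$. When $y_2=0$, this expression equals $2y_1^3$, whereas $3\Theta=9y_1^3$. Both are continuous and homogeneous of degree $3$, so there is an absolute $\eta>0$ such that \eqref{point} holds whenever $y_2\le\eta y_1$. If $y_2>\eta y_1$, we use $j_1(x)=O(|x|)$ and $j_0(x)=1+O(|x|)$ to get
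\[
G_t-\ii N=\ii(bb_2-N)+O(ty_1^4)=64\,\ii\,pqs+O(ty_1^3y_2).
\]
In this case \eqref{point} follows from \eqref{pqs}.

Finally, the conditional third absolute moment of an entry, given its row index or given its column index, is at most $\gamma$. Two entries in the same row or column are independent given the shared index, and diagonally opposite entries are independent. Thus $\E|x|^3|x'|\le\gamma^{4/3}/n$ for any two different entries $x,x'$, and so $\E y_1^3y_2\le12\gamma^{4/3}/n$. Take expectations in \eqref{point} and apply \eqref{deficit}.
\end{proof}

We now prove \eqref{asym}. We may assume that $\gamma$ is smaller than a suitable absolute constant. By \eqref{gmin}, $1/n\le8\gamma^2$, and so $e_n=O(\gamma)$. In \eqref{praw} take
\[
T=\frac{2\pi}{h+\gamma^{4/3}},\qquad t_0=\gamma^{-2/3}.
\]
By \eqref{h}, $u_0=t_0/T=O(\gamma^{1/3})$. By \eqref{modb}, $\psi(t)\le Ce^{-t^2/8}$ for $0\le t\le t_0$.

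First consider a minor $B$ of order $n-2$. By H\"older's inequality, the sum of $\E X_{ik}^2$ over any row or column of the original array is at most $n\gamma^{2/3}$. By \eqref{center}, each row or column sum of the means in $B$ is minus the sum of two deleted means. Centering $B$ therefore changes the sum of its squared means by $O(\gamma^{2/3})$. The total of the means in $B$ equals the sum of the four means where the deleted rows and columns cross. It follows that the permutation sum of $B$ has mean $O(\gamma^{4/3})$ and variance $1+O(\gamma^{2/3})$. The third-moment quantity of $B$ after centering and rescaling is $O(\gamma)$. Applying \eqref{odeb} and \eqref{r} to this standardized array, with $\psi$ replaced by $1$, we get
\[
|\varphi_B(t)-e^{-t^2/2}|\le C\gamma^{2/3}(1+t^3).
\]
For $t\le t_0$ the left side is also at most $Ce^{-t^2/8}$. The geometric mean of the two bounds gives
\begin{equation}\label{minor}
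|\varphi_B(t)-e^{-t^2/2}|\le C\gamma^{1/3}e^{-t^2/20},\qquad0\le t\le t_0 .
\end{equation}

Now return to the bracket in \eqref{ident} for $t\le t_0$, and condition as in the proof of Proposition \ref{ode}. The resamplings contribute $O(\gamma\psi(t)/n)$, and so do the terms $2c_iX_i/n$ in $Q$. What remains is
\[
\frac{n\nu}4\,\E\bigl[\varphi_B(t)\,G_t\,\mathbf 1\{i\ne j,\ k\ne l\}\bigr],
\]
where $B$ is the minor without rows $i,j$ and columns $k,l$. We have $|G_t|\le Cy_1^3$ and $n\E y_1^3\le4\gamma$. The event $\{i=j\text{ or }k=l\}$ contributes only $O(\gamma/n)$ to $n\E y_1^3$. By \eqref{minor}, the bracket equals
\[
\frac n4e^{-t^2/2}\,\E G_t+O(\gamma^{4/3}e^{-t^2/20}).
\]
The same comparison shows that $h=\frac n4\E|b|^3+O(\gamma/n)$. Lemma \ref{mom} and \eqref{ident} now give, for $0\le t\le t_0$,
\[
|\varphi'(t)+t\varphi(t)|\le\frac{12\nu\gamma-3h}2\,t^2e^{-t^2/2}+C\gamma^{4/3}t^2e^{-t^2/20}+C\gamma^2t .
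\]
Here $12\nu\gamma-3h\ge0$ by \eqref{h}. By \eqref{ker}, $2\pi u|K(u)|\le1+\pi u_0$ for $u\le u_0$. So \eqref{r} yields
\begin{align}
I_1&\le\frac{1+\pi u_0}\pi\Bigl\{\frac{12\nu\gamma-3h}6\int_0^\infty t^2e^{-t^2/2}dt
+C\gamma^{4/3}\int_0^\infty w(s)e^{-s^2/20}ds+C\gamma^2F_2(t_0)\Bigr\}\notag\\
&=\frac{4\gamma-h}{2\sqrt{2\pi}}+O(\gamma^{4/3}).\label{I1f}
\end{align}

To bound $I_2$, note that $G\mapsto\av{D^2G}$ is a probability measure under which $|D|$ has mean $h$. By Markov's inequality and \eqref{h}, the event $|D|\le h+\gamma^{4/3}/2$ has probability at least $c\gamma^{1/3}$ under this measure. On this event, $t|D|/2\le\pi-c\gamma^{1/3}$ for $t\le T$, and so $j_0(tD/2)^2\ge c\gamma^{2/3}$. Hence
\[
\Lambda(t)=\frac{t^2}4\av{D^2j_0(tD/2)^2}\ge c\gamma t^2,\qquad0\le t\le T .
\]
Since $\gamma t_0^2=\gamma^{-1/3}$, Proposition \ref{mod} gives
\[
I_2\le C\int_{t_0}^\infty e^{-c\gamma t^2}\frac{dt}t=O(\gamma^{4/3}).
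\]
Finally, \eqref{I3} gives
\[
I_3\le\frac{\sqrt{\pi/2}}T=\frac{h+\gamma^{4/3}}{2\sqrt{2\pi}} .
\]
When these two bounds are added to \eqref{I1f}, the terms in $h$ cancel, and \eqref{praw} becomes \eqref{asym}. Optimality was shown in Remark \ref{lower}.\qed

\end{document}
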